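\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A note on virtual Jacobians.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We consider the subgroup generated by Jacobians in the Grothendieck group of abelian varieties up to isogeny. It contains every complex abelian variety of dimension at most $5$, and a multiple of every one of dimension $6$. This answers in the negative a question of C. Qiu on very general abelian varieties of dimension $\geq 4$.

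In the other direction, we prove that no multiple of the generic abelian variety of dimension $g\geq 5$ is a combination of Jacobians of curves, of any genus, whose reduction graphs have constant rank above the cusp. The obstruction is a Borel class. For $g\geq 5$, this strengthens a theorem of de Gaay Fortman and Schreieder.
\end{abstract}

\maketitle

\begin{sloppypar}

\section{Introduction}

\subsection{} Telling Jacobians apart from other abelian varieties is one of the oldest problems of algebraic geometry. When abelian varieties are taken up to isogeny, it has an additive version. For an algebraically closed field $k$, let $G(k)$ be the Grothendieck group of abelian varieties over $k$ up to isogeny; it is free on the simple isogeny classes. We call $B$ a {\it virtual Jacobian} if $[B]$ lies in the subgroup generated by Jacobians of smooth projective curves, that is, if $B\times J_1$ is isogenous to $J_2$ for some products of Jacobians $J_1,J_2$. This notion turns up in two places:

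$i)$ as the stable form of the Schottky problem up to isogeny \cite{Q},

$ii)$ in Grothendieck's question of how far the map from the Grothendieck ring of varieties to that of motives is from being bijective \cite{Gr}, where virtual Jacobians make up the weight one part of the contribution of curves.

\smallskip Every abelian variety is an isogeny factor of a Jacobian, and the definition puts no bound on the genus. Counting moduli is therefore of no help.

\subsection{} O. de Gaay Fortman and S. Schreieder \cite{GS} proved that no power of a very general principally polarized complex abelian variety of dimension $g\geq 4$ is isogenous to a product of Jacobians. They proved the same for the intermediate Jacobian of a very general cubic threefold, which has dimension $5$. C. Qiu \cite[Question 2]{Q} asked whether the first statement persists in the Grothendieck group. It does not:

\begin{thm}\label{thA} Every complex abelian variety of dimension $\leq 5$ is a virtual Jacobian. Every complex abelian variety of dimension $6$ has a positive power which is a virtual Jacobian.
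\end{thm}

This comes quickly from known uniformizations by Prym and Prym-Tyurin varieties \cite{Be}\cite{ADFIO}, together with a specialization argument; in dimension $\leq 5$ it is implicit in the classical theory. Most of the note is devoted to a result in the opposite direction.

\subsection{} Let $S$ be the moduli space of principally polarized complex abelian varieties of dimension $g\geq 2$ with symplectic level $3$ structure. Let $K$ be its function field, $\Omega$ an algebraic closure of $K$, and $A$ the generic abelian variety over $\Omega$.

Each positive definite integral symmetric matrix $Y$ of size $g$ defines a discrete valuation $v_Y$ of $K$. Elements of $K$ are quotients of Siegel modular forms, and on those
$$v_Y\Big(\sum_M a_M\, e^{2\pi i\tr(M\tau)/3}\Big)=\min\,\{\tr(MY)\; ;\; a_M\neq 0\}.$$
We denote by $\Sigma$ the set of valuations of $\Omega$ which extend some $v_Y$.

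For an abelian variety $B$ over $\Omega$ and $v\in\Sigma$, let $t_v(B)$ be the toric rank of the semistable reduction of $B$ at $v$. One has $t_v(A)=g$. For a Jacobian $J(C)$, this number is the first Betti number of the dual graph of a semistable reduction of $C$. We say that the curve $C$ is {\it equitoric} if $t_v(J(C))$ does not depend on $v\in\Sigma$. This holds for instance if $C$ is a Mumford curve at every $v\in \Sigma$.

\begin{thm}\label{thB} Assume $g\geq 5$. Let $H\subset G(\Omega)$ be the subgroup generated by the Jacobians of equitoric curves and by the abelian varieties which have good reduction at every $v\in\Sigma$. Then $[A]$ has infinite order in $G(\Omega)/H$.
\end{thm}

No assumption is made on the genus of the curves, on the degree of the isogenies, or on the ramification of their fields of definition over $K$. The following consequence contains, for $B=0$ and $g\geq 5$, the theorem of \cite{GS} on very general abelian varieties.

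\begin{cor}\label{cor} Let $B$ be a complex abelian variety and let $g\geq 5$. For very general $x\in S(\C)$ and for all $n\geq 1$, $A_x^n\times B$ is not isogenous to a product of Jacobians.
\end{cor}

\subsection{} Degenerating $A$ to a torus and comparing its monodromy with that of graphs is a familiar method. It was recently carried out over ramified covers by Engel, de Gaay Fortman and Schreieder \cite{EGS}, whose obstruction is integral and is lost under isogeny. We use instead the global topology of the locus where $A$ degenerates to a torus. The character group is a local system there, and its Borel class in degree $5$ is additive and invariant under isogeny. Two known theorems then conflict:

$i)$ this class is non-zero on $GL_g(\Z)$ for $g\geq 5$ (Borel \cite{Bo} for large $g$; Franke \cite{Fr} and Brown \cite{Br2} for the sharp range),

$ii)$ it vanishes on automorphism groups of free groups (Igusa \cite{Ig}; this also follows from Galatius's theorem \cite{Ga}).

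\noindent The pull-back of the Borel forms to spaces of graphs has been studied by Brown \cite{Br1}, with other aims.

\smallskip Let us be clear about the limits of these results. {\it We do not exhibit a complex abelian variety which is not a virtual Jacobian}, and Qiu's question remains open when restricted to $g\geq 7$. The word ``equitoric'' cannot be deleted from Theorem \ref{thB} for $g=5,6$, as the proof of Theorem \ref{thA} shows.

\section{} We first spread out a relation in $G(\Omega)$ over a complete base. Throughout, $\bar S$ denotes a smooth projective toroidal compactification of $S$, and $\sA$ the semiabelian scheme over $\bar S$ which extends the universal abelian scheme \cite[IV.6.7, V.5.8]{FC}.

Let $B_0=A,B_1,\dots,B_m$ be principally polarized abelian varieties over $\Omega$. Suppose that some of $B_1,\dots,B_m$ are given as Jacobians of curves $C_i$ of positive genus, and that
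$$(*)\qquad\qquad \sum_{i=0}^m n_i[B_i]=0\quad\text{in } G(\Omega).$$

\begin{prop}\label{spread} There is a dense open subset $S^\circ\subset S$ with the following property. For every $\bar S$, there exist a smooth connected projective variety $T$ with $K\subset \C(T)\subset\Omega$, a surjective morphism $\pi:T\to\bar S$ which is finite \'etale over $S^\circ$, and semiabelian schemes $\sG_i$ over $T$, abelian over $\pi^{-1}(S^\circ)$, with geometric generic fibers $B_i$, such that:

$i)$ $\sG_0=\pi^*\sA$, and if $B_i=J(C_i)$ then $\sG_i=\Pic^0(\sC_i/T)$ for a proper flat family $\sC_i$ of connected nodal curves;

$ii)$ there are homomorphisms in both directions between $\prod_{n_i>0}\sG_i^{\,n_i}$ and $\prod_{n_i<0}\sG_i^{-n_i}$, whose composites are multiplication by a positive integer.
\end{prop}

\begin{proof} Each $C_i$ comes from an $\Omega$-point of a projective variety which carries a family of nodal curves, namely a finite cover of the stack $\overline{\mathcal M}_h$ or $\overline{\mathcal M}_{1,1}$. The relative $\Pic^0$ of this family is semiabelian \cite[9.4]{BLR}. Each of the other $B_i$ comes from an $\Omega$-point of a toroidal compactification of a Siegel modular variety.

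By $(*)$, homomorphisms as in $ii)$ exist over $\Omega$. They are defined, together with the above points, over a finite extension $K'$ of $K$. For $S^\circ$ small enough, its normalization $T^\circ$ in $K'$ is finite \'etale, the points extend to morphisms defined on $T^\circ$, and the resulting group schemes are abelian. Take for $T$ a smooth projective compactification of $T^\circ$ to which these morphisms and $T^\circ\to \bar S$ extend. Since $T^\circ$ is finite over $S^\circ$ and dense in $T$, it equals $\pi^{-1}(S^\circ)$. Finally, a homomorphism between the generic fibers of two semiabelian schemes over a normal base extends uniquely \cite[I.2.7]{FC}, whence $ii)$.
\end{proof}

Suppose that $B_1,\dots,B_m$ are all Jacobians. Let $x\in S(\C)$ and $y\in\pi^{-1}(x)$. The homomorphisms of $ii)$ induce an isogeny between the abelian quotients of the fibers at $y$. The abelian quotient of $\Pic^0(\sC_{i,y})$ is the product of the Jacobians of the normalized components of $\sC_{i,y}$. Hence {\it if $A^n$ is a virtual Jacobian over $\Omega$, then $A_x^n$ is one for every $x\in S(\C)$}.

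\smallskip For $g=5$, the Prym map is dominant (Wirtinger; see \cite{Be}). Thus $A$ is the Prym variety of an \'etale double cover $\tilde C\to C$ over $\Omega$, and $[A]=[J(\tilde C)]-[J(C)]$.

For $g=6$, let $W$ be the Weyl group of type $E_6$. By the main theorem of \cite{ADFIO}, $A$ is the Prym-Tyurin-Kanev variety of a cover of $\mathbf P^1$ of degree $27$ with monodromy group $W$. Let $X$ be its Galois closure. The map $\rho\mapsto [(J(X)\otimes\rho)^W]$ is additive on rational representations of $W$, and it sends $\Q[W/W']$ to $[J(X/W')]$. It sends the reflection representation to $[A]$. Indeed $A$ is the image of $D-1$, where the incidence correspondence $D$ of the $27$ lines acts by $10,-5,1$ on the constituents of $\Q^{27}$ of dimension $1,6,20$, and the trivial constituent contributes $J(\mathbf P^1)=0$. By Artin's induction theorem, a positive multiple of the reflection representation is an integral combination of the $\Q[W/W']$. So a positive power of $A$ is a virtual Jacobian.

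Every complex abelian variety is isogenous to a principally polarized one, and its dimension can be raised by multiplying it by elliptic curves. This proves Theorem \ref{thA}. \qed

\section{} Let $P_r$ be the cone of positive definite real symmetric matrices of size $r$. It is contractible, and the form
$$\omega_r=\tr\big((Y^{-1}dY)^5\big)$$
is closed and invariant under $GL_r(\R)$. It thus defines the {\it Borel class} $\beta_r\in H^5(GL_r(\Q),\R)$ of the discrete group $GL_r(\Q)$. On block diagonal matrices, $\omega_{r+s}$ restricts to $\omega_r+\omega_s$. Consequently $\beta_{r+1}$ restricts to $\beta_r$, and every local system $\Lambda$ of finite-dimensional $\Q$-vector spaces on a complex variety $V$ has a class $\beta(\Lambda)\in H^5(V,\R)$, compatible with pull-back, such that
$$\beta(\Lambda\oplus\Lambda')=\beta(\Lambda)+\beta(\Lambda').$$
We use the following two facts.

\smallskip $(a)$ {\it For $g\geq 5$, $\beta_g$ is non-zero on every subgroup of finite index of $GL_g(\Z)$.} For odd $r$, the exterior algebra on the forms $\tr((Y^{-1}dY)^j)$, $j=5,9,\dots,2r-5$, injects into $H^*(SL_r(\Z),\R)$ \cite{Fr}\cite{Br2}. The case $r=5$ gives $(a)$, by restriction and transfer.

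$(b)$ {\it The pull-back of $\beta_r$ to the automorphism group $\Aut(\mathbb F_r)$ of the free group of rank $r$ is zero.} Indeed $\varinjlim_r H_5(\Aut(\mathbb F_r),\Q)=0$ by \cite{Ga}.

\smallskip Let $\sG$ be a semiabelian scheme over a complex quasi-projective variety $V$, possibly reducible, whose fibers have constant toric rank. Then $\sG$ is an extension of an abelian scheme by a torus \cite[I.2.11]{FC}. We denote by $\Lambda(\sG)$ the character sheaf of this torus, tensored with $\Q$. It is a local system, and $\Lambda$ is an additive contravariant functor.

\begin{prop}\label{graphs} Let $\sC\to V$ be a proper flat family of connected nodal curves whose dual graphs all have the same first Betti number $r$. Then $\beta(\Lambda(\Pic^0(\sC/V)))=0$.
\end{prop}

\begin{proof} Write $\Lambda$ for this local system. We may assume that $V$ is connected, and that $r\geq 2$ since $\omega_0=\omega_1=0$.

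Let $\Gamma_y$ be the dual graph of $\sC_y$. For $w$ in a small neighborhood $U_y$ of $y$, there is a canonical map $c_{y,w}:\Gamma_y\to\Gamma_w$, which contracts the edges corresponding to the nodes that are smoothed in $\sC_w$. For $w'$ close enough to $w$, one has $c_{y,w'}=c_{w,w'}\circ c_{y,w}$. The stalk $\Lambda_y$ is $H_1(\Gamma_y,\Q)$ \cite[9.2]{BLR}, and the $c_{y,w}$ induce the transition maps of $\Lambda$.

Since $c_{y,w}$ preserves the first Betti number, it contracts a forest, and is a homotopy equivalence. Choose for each $y$ a homotopy equivalence between $\Gamma_y$ and a wedge of $r$ circles. The homotopy class of $c_{z,w}^{-1}\circ c_{y,w}$ is then a locally constant function of $w\in U_y\cap U_z$ with values in $\Out(\mathbb F_r)$. These functions form a cocycle. Hence the monodromy of $\Lambda$ factors through a homomorphism $\pi_1(V)\to\Out(\mathbb F_r)$.

Let $p:V'\to V$ be the pull-back of the fibration $B\Aut(\mathbb F_r)\to B\Out(\mathbb F_r)$. Its fiber $B\mathbb F_r$ has the homotopy type of a finite graph with Euler characteristic $1-r\neq 0$, and $V$ has the homotopy type of a finite complex. By the Becker-Gottlieb transfer \cite{BG}, $p^*$ is injective on real cohomology. The monodromy of $p^*\Lambda$ factors through $\Aut(\mathbb F_r)$, so $p^*\beta(\Lambda)=0$ by $(b)$.
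\end{proof}

\section{} We now recall the shape of $\bar S$ above the standard zero-dimensional cusp \cite{AMRT}\cite[IV]{FC}. Let $N$ be the lattice of integral symmetric matrices of size $g$, and $d$ its rank. The compactification $\bar S$ is given by a {\it fan}, by which we mean a smooth projective $GL_g(\Z)$-admissible decomposition of the cone of positive semidefinite matrices with rational radical. Every admissible decomposition is refined by a fan.

Call a cone $\sigma$ of the fan {\it inner} if it meets $P_g$. Its relative interior then lies in $P_g$, and the corresponding orbit closure $Z_\sigma$ in the torus embedding is a smooth complete toric variety. The torsion-free group
$$\Delta=\ker\big(GL_g(\Z)\to GL_g(\Z/3)\big)$$
acts freely on the set of inner cones and on $\tilde F=\bigcup_{\sigma\ \mathrm{inner}} Z_\sigma$. The quotient $F=\tilde F/\Delta$ is the reduced fiber of $\bar S$ above the cusp. The restriction $\sA_{|F}$ is a torus. The local system $\Lambda(\sA_{|F})$ is attached to the covering $\tilde F\to F$ and to the standard representation\footnote{or to its dual, according to conventions; the two differ by an automorphism of $\Delta$.} of $\Delta$.

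A cone $\sigma$ of dimension $d$ is spanned by a basis $e_1,\dots,e_d$ of $N$, and defines a point $x_\sigma\in F$, which we call a {\it corner}. Writing $\tau=3\sum z_ke_k$, the functions $q_k=e^{2\pi i z_k}$ are local coordinates on $\bar S$ at $x_\sigma$. In these coordinates, $S$ is given by $q_1\cdots q_d\neq 0$, and a point lies on $F$ if and only if the $e_k$ for which $q_k$ vanishes span an inner cone.

\begin{lemma}\label{cusp} Assume $g\geq 5$. If a Zariski open subset $F^\circ\subset F$ contains all the corners, then $\beta(\Lambda(\sA_{|F^\circ}))\neq 0$.
\end{lemma}

\begin{proof} By $(a)$, it suffices to show that the map $H^*(\Delta,\Q)\to H^*(F^\circ,\Q)$ defined by the covering is injective.

Let $\sN$ be the simplicial set whose $p$-simplices are the tuples $(\sigma_0,\dots,\sigma_p)$ of inner cones which are faces of a common cone. It is the nerve of the covering of $P_g$ by the open stars of the inner cones. A non-empty intersection of open stars is an open star, hence contractible. So $\sN$ is contractible, and $\sN/\Delta$ is a classifying space for $\Delta$.

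On the other hand, $\sN$ is the nerve of the covering of $\tilde F$ by the $Z_\sigma$. Put
$$Z_p=\Big(\coprod_{(\sigma_0,\dots,\sigma_p)\in\sN_p}Z_{\sigma_0}\cap\dots\cap Z_{\sigma_p}\Big)\Big/\Delta .$$
This is a finite disjoint union of varieties $Z_\sigma$, and $Z_\bullet$ is the \v Cech nerve of the finite surjective map $Z_0\to F$. Let $Z^\circ_\bullet$ be its restriction above $F^\circ$. Each $Z_\sigma$ is irreducible and contains a point above a corner. Therefore $\pi_0(Z^\circ_\bullet)=\sN/\Delta$, and our covering becomes, over $Z_\bullet^\circ$, the pull-back of $\sN\to\sN/\Delta$. The map in question is thus the edge map $E_2^{p,0}\to H^p(F^\circ,\Q)$ of the descent spectral sequence
$$E_1^{p,q}=H^q(Z_p^\circ,\Q)\Rightarrow H^{p+q}(F^\circ,\Q).$$
This is a spectral sequence of mixed Hodge structures \cite[8.3.5]{D}. As the $Z_p^\circ$ are smooth, the row of index $q$ has weights $\geq q$, while the row of index $0$ has weight $0$. All differentials which reach that row are therefore zero, and the edge map is injective.
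\end{proof}

\section{} Consider a relation $(*)$ in which, for each $i$, the number $r_i=t_v(B_i)$ does not depend on $v\in\Sigma$. Let $S^\circ$ be as in Proposition \ref{spread}. We choose the fan in terms of $S^\circ$.

Let $f=\sum a_M e^{2\pi i\tr(M\tau)/3}$ be a non-zero modular form which vanishes on $S\setminus S^\circ$. Replacing $f$ by the product of its translates, we may assume that it has level one. The function
$$\varphi(Y)=\min\,\{\tr(MY)\; ;\; a_M\neq 0\}$$
is then invariant under $GL_g(\Z)$. At a corner $x_\sigma$ of any fan, $f$ is the power series $\sum a_M\prod_k q_k^{\tr(Me_k)}$. This series has finitely many minimal exponents, so the domains of linearity of $\varphi$ cut $\sigma$ into finitely many rational cones. After refining the fan, we may assume that $\varphi$ is linear on each cone. At every corner, $f$ is then the product of a monomial and a unit. Hence {\it every corner is the center of a coordinate polydisc $U$ such that $U^\circ=U\cap S$ is contained in $S^\circ$}.

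We fix this $\bar S$, and take $\pi:T\to\bar S$ and the $\sG_i$ as in Proposition \ref{spread}.

\begin{lemma}\label{rank} There is a Zariski open subset $F^\circ\subset F$, containing all the corners, such that each $\sG_i$ has toric rank $r_i$ at every point of $\pi^{-1}(F^\circ)$.
\end{lemma}

\begin{proof} The points of $F$ above which some $\sG_i$ has a fiber of toric rank $\neq r_i$ form a constructible set. Its Zariski closure coincides with its closure for the usual topology. So it is enough to treat a point $y\in\pi^{-1}(U\cap F)$, for $U$ as above. Recall that for a semiabelian scheme over a smooth curve, abelian outside a point, the local monodromy $\gamma$ on $H_1$ is unipotent, and the toric rank at that point is the rank of $\gamma-1$ \cite[IX]{SGA}.

Take a small disc in a smooth algebraic curve mapping to $T$, whose center goes to $y$ and whose other points go to $\pi^{-1}(U^\circ)$. Let $m_k$ be the order of $q_k$ on this disc, and put $Y=\sum m_ke_k$. Since $\pi(y)\in F$, the matrix $Y$ is positive definite. The punctured disc maps to a connected component $U'$ of $\pi^{-1}(U^\circ)$. As $U'\to U^\circ$ is a finite unramified covering, $\pi_1(U')$ is a subgroup of finite index of $\pi_1(U^\circ)=N$. The loop around the center of the disc has class $Y$. If $\rho_i$ is the monodromy representation of $\sG_i$ on $U'$, the toric rank of $\sG_{i,y}$ is therefore the rank of $\rho_i(Y)-1$.

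Now refine the fan so that it contains the ray through $Y$. This ray defines a divisor $E$ on a modification of $\bar S$, and $v_Y$ is a multiple of the order of vanishing along $E$. A non-empty open part of $E$ lies above $U$. Take a small disc transverse to $E$ at a general point of this part; its boundary is a loop in $U^\circ$ whose class is a positive rational multiple of $Y$. A finite cover of the punctured disc lifts to $U'$. In the normalization of the modification in $\C(T)$, the center of this lift is a general point of a prime divisor $E'$ above $E$. Thus a positive power of the monodromy around $E'$ is a positive power of the unipotent element $\rho_i(Y)$. If $v\in\Sigma$ extends a multiple of the valuation of $E'$, it follows that the rank of $\rho_i(Y)-1$ is $t_v(B_i)=r_i$.
\end{proof}

\medskip {\it Conclusion}: assume that $g\geq 5$ and that a non-zero multiple of $[A]$ lies in $H$. We get a relation $(*)$ with $n_0\neq 0$, in which each $B_i$ with $i\geq 1$ is either the Jacobian of an equitoric curve, or satisfies $r_i=0$. Take $F^\circ$ as in Lemma \ref{rank}, and put $V=\pi^{-1}(F^\circ)$.

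The local systems $\Lambda_i=\Lambda(\sG_{i|V})$ are defined. By Proposition \ref{spread} $ii)$,
$$\bigoplus_{n_i>0}\Lambda_i^{\,n_i}\;\cong\;\bigoplus_{n_i<0}\Lambda_i^{-n_i},$$
so that $\sum n_i\,\beta(\Lambda_i)=0$. For $i\geq 1$, either $\Lambda_i=0$ or Proposition \ref{graphs} applies. We are left with
$$\pi^*\beta(\Lambda(\sA_{|F^\circ}))=\beta(\Lambda_0)=0\quad\text{in } H^5(V,\R).$$

But $\pi^*:H^5(F^\circ,\R)\to H^5(V,\R)$ is injective. Indeed $T$ and $\bar S$ are smooth of the same dimension, so the Verdier dual of $\R_{\bar S}\to R\pi_*\R_T$ is a morphism $R\pi_*\R_T\to\R_{\bar S}$. The composite is multiplication by $\deg\pi$, as one sees over $S^\circ$. Restricting to $F^\circ$ and applying proper base change, we get a left inverse of $\pi^*$. This contradicts Lemma \ref{cusp}, and proves Theorem \ref{thB}. \qed

\smallskip For Corollary \ref{cor}, let $k\subset\C$ be a countable algebraically closed field of definition of $B$, and let $x$ be generic over $k$. There is a $k$-isomorphism $\C\cong\Omega$ which carries $A_x$ to $A$. Suppose that $A^n\times B_\Omega$ is isogenous to a product of Jacobians. Since $A$ is simple, each of them is isogenous to some $A^a\times B'$, with $B'$ a factor of $B_\Omega$. It then has toric rank $ag$ at every $v\in\Sigma$. So all the curves are equitoric and $n[A]\in H$, against Theorem \ref{thB}. \qed

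\smallskip For $g=5$, the two theorems together show that a curve of genus $6$ which has $A$ as a Prym variety is never equitoric. In particular it fails to be a Mumford curve at some $v\in\Sigma$. A proof that $A$ is not a virtual Jacobian for large $g$ would have to control such jumps of the reduction graph, and we do not know how to do this.

\end{sloppypar}

\end{document}
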